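\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Stated}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\begin{center}
{\Large\textbf{Petrie's conjecture for circle actions with small or well-spread weights}}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Petrie conjectured that a homotopy $\CP^n$ with a nontrivial smooth circle action has the Pontryagin classes of $\CP^n$. We prove this for two classes of actions with isolated fixed points, in all sufficiently large dimensions. In the first class the tangent weights are at most $n^{1.09}$. In the second they have arbitrary size, but the weights of the Hopf bundle leave no large gap, a condition that holds for almost all weight vectors. No further symmetry and no geometric structure is assumed. We encode the tangent weights at all the fixed points in a single linear functional with integer values, and then use an argument of P\'olya type to show that the tangent bundle involves only low powers of the Hopf bundle. The conjecture in its full generality is not settled here.
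\end{abstract}

\section{Introduction}

An old theme in the theory of transformation groups is that exotic manifolds have little symmetry. For $n\geq3$, surgery theory provides infinitely many closed smooth manifolds that are homotopy equivalent to $\CP^n$ and are distinguished by their Pontryagin classes. In 1972, Petrie \cite{Petrie1} conjectured that if such a manifold $M$ carries a nontrivial smooth circle action, then
\begin{equation}\label{eqn:standard}
p(M)=(1+x^2)^{n+1},
\end{equation}
where $x$ generates $H^2(M;\Z)$.

The conjecture is known for $n=3$ (Dejter \cite{Dejter}) and $n=4$ (James \cite{James}), and for actions with at most four fixed components \cite{Wang,Yoshida,TW,Masuda}. Equation \eqref{eqn:standard} also holds in the presence of a large torus: of rank $n$ by Petrie \cite{Petrie2}, and of rank roughly $n/4$ by Dessai and Wilking \cite{DW}. Dessai \cite{Dessai} obtained restrictions from actions of $\mathrm{Pin}(2)$. Hattori \cite{Hattori} proved \eqref{eqn:standard} when the normal representations are those of a linear action, and when the action preserves an almost complex structure with $c_1=(n+1)x$. The normal representations need not be linear, however, as Petrie's own examples show \cite{Petrie1}.

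We consider a single circle acting with isolated fixed points. There are then $n+1$ fixed components, the largest possible number. Throughout, $M$ is a closed smooth manifold with the integral cohomology ring of $\CP^n$, $n\geq2$, and the circle acts on it smoothly and effectively with isolated fixed points. The Hopf bundle has distinct integer weights $0=a_0<a_1<\cdots<a_n=R$ at these points.

We first show that the tangent weights are the projections, in $n+1$ directions, of one integral functional on polynomials in two variables. Interpolation bounds the moments of this functional, and integrality then forces most of its coefficients to vanish. Our first application places no restriction on the size of the weights. Let $g$ be the largest of the gaps $a_{i+1}-a_i$, and let $\rho$ be the minimum, over the fixed points, of the geometric mean of the tangent weights.

\begin{Stated}{Theorem \ref{thm:gaps}}
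There is an absolute constant $C_0$ such that $p(M)=(1+x^2)^{n+1}$ whenever
\[
g\leq\frac{R}{C_0\log^2n}\qquad\text{and}\qquad g\leq\rho .
\]
\end{Stated}

The average gap is $R/n$, so this leaves a great deal of room. Both hypotheses depend only on the $a_i$. The proportion of vectors $(a_i)$ that satisfy them tends to $1$ as $n\to\infty$, uniformly in $R$ (Corollary~\ref{cor:most}).

When the weights are small, no assumption on their distribution is needed. For comparison, a linear action with isolated fixed points always has a tangent weight of size at least $n$.

\begin{Stated}{Theorem \ref{thm:small}}
There is an absolute constant $n_0$ such that, for $n\geq n_0$, we have $p(M)=(1+x^2)^{n+1}$ whenever $R\leq n^{6/5}$. In particular, this holds if all the tangent weights are at most $n^{1.09}$, and so if all the finite isotropy groups have order at most $n^{1.09}$.
\end{Stated}

These theorems fall short of the full conjecture, and Section~\ref{subsec:further} describes what is left. To the best of our knowledge, they are the first results that establish it for circle actions with isolated fixed points in high dimensions without assuming linear isotropy representations or some additional structure.

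All implied constants below are absolute.

\subsection{Weights of a circle action}

The following facts are standard (see \cite{Petrie1} and \cite[Chapter~VII]{Bredon}). We orient $M$ so that $\langle x^n,[M]\rangle=1$. The \emph{Hopf bundle} $L$ is the complex line bundle with $c_1(L)=x$, and the action lifts to it. There are $n+1$ fixed points $p_0,\ldots,p_n$. Writing $t$ for the standard character of the circle, the fiber of $L$ at $p_i$ is $t^{a_i}$, and the integers $a_i$ are distinct. After changing the lift and renumbering, we have $0=a_0<\cdots<a_n=R$.

The tangent space at $p_i$ is a sum of planes, which are rotated with positive integer speeds $w_{i1},\ldots,w_{in}$. These are the \emph{tangent weights}, and each is the order of an isotropy group. The character of $TM\otimes\C$ at $p_i$ is
\[
T_i(t)=\sum_{j=1}^n\big(t^{w_{ij}}+t^{-w_{ij}}\big).
\]

\subsection{The fixed point formula}

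By Wu's formula, $w_2(M)$ is the reduction of $(n+1)x$. Hence $M$ has a $\mathrm{Spin}^c$ structure with determinant $L^{n+1}$, and the double cover of the circle acts on it. We use the equivariant index theorem \cite{AS} in the following form (see \cite{Petrie1,Hattori}). There are signs $\varepsilon_i$ such that, for every equivariant virtual bundle $V$ with characters $V_i(t)$ at the fixed points,
\begin{equation}\label{eqn:index}
I(V)=\sum_{i=0}^n\varepsilon_i\,\frac{t^{(n+1)a_i/2}\,V_i(t)}{\prod_j\big(t^{w_{ij}/2}-t^{-w_{ij}/2}\big)}
\end{equation}
lies in $\Z[t^{\pm1/2}]$, and its value at $t^{1/2}=1$ is $\langle e^{(n+1)x/2}\hat A(M)\,\mathrm{ch}\,V,[M]\rangle$. Here $\hat A$ is the multiplicative class of the series
\[
\alpha(x)=\frac{x/2}{\sinh(x/2)} .
\]
The cohomology of $M$ has no torsion, so \eqref{eqn:standard} is equivalent to $\hat A(M)=\alpha(x)^{n+1}$.

\begin{lemma}[Petrie \cite{Petrie1}]\label{lemma:petrie}
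For every $i$, the following hold.
\begin{enumerate}
\item[(a)] $\prod_jw_{ij}=\prod_{j\neq i}|a_i-a_j|$.
\item[(b)] For every $d\geq1$, we have $|\{j: d\mid w_{ij}\}|\leq|\{j\neq i: d\mid a_i-a_j\}|$. In particular, each $w_{ij}$ divides a nonzero difference $a_l-a_i$, and $w_{ij}\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V=\prod_{j\neq i}(L-t^{a_j})$, only the $i$th term of \eqref{eqn:index} is nonzero. Its value at $1$ is $\langle x^n,[M]\rangle=1$, which gives (a). It has no pole when $t$ is a primitive $d$th root of unity, which gives (b).
\end{proof}

\begin{remark}\label{rem:parity}
Summing (b) over the powers of $2$ and comparing with (a), we see that (b) is an equality for $d=2$. The action is effective, so the $w_{ij}$ are not all even. Therefore both parities occur among the $a_i$.
\end{remark}

\subsection{Two facts about polynomials}

\begin{theorem}[Chebyshev, Markov; see \cite{Rivlin}]\label{thm:markov}
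Let $f$ be a real polynomial of degree at most $k$ with $|f|\leq S$ on $[0,R]$. Then its coefficient of degree $k$ is at most $S(4/R)^k$ in absolute value, and $|f'|\leq2k^2S/R$ on $[0,R]$.
\end{theorem}

\begin{theorem}[Borwein--Erd\'elyi--K\'os \cite{BEK}]\label{thm:BEK}
A polynomial $\sum_{j=0}^Dz_jt^j$ with $|z_j|\leq1$ and $z_0\neq0$ vanishes at $t=1$ to order $O\big(\sqrt{D(1-\log|z_0|)}\big)$.
\end{theorem}

Consider a nonzero Laurent polynomial whose exponents lie in an interval of length $D$, and whose coefficients are integers of absolute value at most $H$, where $H\geq2$. By Theorem~\ref{thm:BEK}, it vanishes at $1$ to order $O(\sqrt{D\log H})$.

\section{The tangent weights as a single linear functional}

We pair a Laurent polynomial $h=\sum c_{uv}L^ut^v$ with a polynomial $f(u,v)$ by
\[
\langle h,f\rangle=\sum c_{uv}f(u,v),
\]
and similarly in the single variable $L$. Multiplying $h$ by $L-1$ or by $t-1$ amounts to taking a finite difference of $f$. In particular, multiples of $(L-1)^j(t-1)^m$ annihilate the polynomials of degree less than $j+m$.

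\begin{definition}
For $j\geq0$, let
\[
E_j(L)=(L-1)^jL^{-\lfloor j/2\rfloor},\qquad Q_j(u)=\binom{u+\lfloor(j-1)/2\rfloor}{j}.
\]
\end{definition}

These are the dual bases of Gauss's interpolation formula. Indeed, $\langle E_j,Q_k\rangle$ vanishes for $k<j$. For $k\geq j$ it equals $\binom{\lfloor(k-1)/2\rfloor-\lfloor j/2\rfloor}{k-j}$, which is $1$ if $k=j$ and $0$ otherwise.

\begin{proposition}\label{prop:functional}
There are $\Theta_0,\Theta_1,\ldots\in\Z[L^{\pm1}]$ such that $TM\otimes\C=\Theta_0(L)$ in $K(M)=\Z[L]/(L-1)^{n+1}$, and
\begin{equation}\label{eqn:expansion}
T_i(t)=\sum_{m\geq0}\Theta_m(t^{a_i})(t-1)^m\quad\text{in }\Z[[t-1]],\qquad 0\leq i\leq n .
\end{equation}
The functional $\lambda(f)=\sum_m\langle\Theta_m(L)(t-1)^m,f\rangle$ on $\Q[u,v]$ satisfies
\begin{equation}\label{eqn:moments}
\lambda\Big(u^k\binom vm\Big)=\langle\Theta_m,u^k\rangle
\qquad\text{and}\qquad
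\big|\lambda\big((a_iu+v)^k\big)\big|\leq2nR^k .
\end{equation}
\end{proposition}

\begin{proof}
The description of $K(M)$, and the vanishing of $K^1(M)$, follow from the Atiyah--Hirzebruch spectral sequence. By the Leray--Hirsch theorem, the ring $K(M\times_{S^1}S^{2r+1})$ is free over $K(\CP^r)=\Z[t]/(t-1)^{r+1}$, with basis $1,L,\ldots,L^n$. Expand the bundle induced by $TM\otimes\C$ in this basis and let $r\to\infty$. This gives a series $\sum_m\Theta_m(L)(t-1)^m$. Restricting to the fiber gives $\Theta_0$, and restricting to the section defined by $p_i$ gives \eqref{eqn:expansion}.

The sum defining $\lambda(f)$ is finite. The first formula in \eqref{eqn:moments} holds because $(t-1)^m$ and $\binom vm$ are dual bases. For the second, put $t=e^s$ in \eqref{eqn:expansion} and compare the coefficients of $s^k/k!$. We get
\[
\lambda\big((a_iu+v)^k\big)=\sum_j\big(w_{ij}^k+(-w_{ij})^k\big),
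\]
and $w_{ij}\leq R$ by Lemma~\ref{lemma:petrie}.
\end{proof}

\section{Integral functionals of slow growth}

P\'olya \cite{Polya} showed that an entire function of small exponential type that takes integer values at the integers is a polynomial. The reason is that its high finite differences are integers of absolute value less than $1$. The next lemma is a finite, dual form of that argument.

\begin{lemma}\label{lemma:polya}
There is an absolute constant $A_1$ with the following property. Let $C\geq1$ be an integer, let $H\geq2$, and let $K\geq A_1(C+\log H)$ be an integer. Suppose that $h\in\Z[L^{\pm1}]$ satisfies
\[
|\langle h,u^k\rangle|\leq HC^k\qquad(0\leq k\leq K).
\]
Then $h\equiv\sum_{|u|<6C/5}c_uL^u$ modulo $(L-1)^{K+1}$, for some integers $c_u$.
\end{lemma}

\begin{proof}
Expanding the product, we have
\begin{equation}\label{eqn:product}
\Big|\Big\langle h,\prod_{l=1}^k(u-r_l)\Big\rangle\Big|\leq H\prod_{l=1}^k(C+|r_l|)\qquad(k\leq K).
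\end{equation}
Modulo $(L-1)^{K+1}$ we can write $h\equiv\sum_{j\leq K}\gamma_jE_j$, where $\gamma_j=\langle h,Q_j\rangle\in\Z$. For $j\geq1$, the roots of $Q_j$ are the integers from $-l'$ to $l$, where $l=\lfloor j/2\rfloor$ and $l'=j-1-l$. The binomial theorem gives $\binom{C+l}{l}\leq5^C(5/4)^l$. We also have $j!/(l!\,l'!)=j\binom{j-1}{l}\geq2^{j-1}$. Hence \eqref{eqn:product} yields
\[
|\gamma_j|\leq HC\binom{C+l}{l}\binom{C+l'}{l'}\frac{l!\,l'!}{j!}\leq HC\,25^C\Big(\frac58\Big)^{j-1}.
\]
So there is an integer $j_0$, with $C\leq j_0=O(C+\log H)$, such that $\gamma_j=0$ for $j_0<j\leq K$. It follows that $h\equiv\sum_{|u|\leq j_0}c_uL^u$ with $c_u\in\Z$. We take $A_1$ large enough that $K\geq2j_0$.

Now suppose that $6C/5\leq|u_0|\leq j_0$, and apply \eqref{eqn:product} to the polynomial
\[
u^{K-2j_0}\prod_{|r|\leq j_0,\ r\neq u_0}(u-r),
\]
which has degree $K$. Since $(j_0+u_0)!\,(j_0-u_0)!\geq(j_0!)^2\geq(j_0/e)^{2j_0}$, we get
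\[
|c_{u_0}|\leq H\Big(\frac56\Big)^{K-2j_0}(2e)^{2j_0}.
\]
This is less than $1$ when $A_1$ is large enough, so $c_{u_0}=0$.
\end{proof}

Once only the first four powers of $L$ are involved, the integrality of indices determines their coefficients. The computation is of the kind carried out by Atiyah and Todd \cite{AT} for multiples of the Hopf bundle.

\begin{proposition}\label{prop:four}
There is an absolute constant $A_2$ with the following property. Suppose that
\[
\Theta_0\equiv\sum_{|u|\leq4}c_uL^u\pmod{(L-1)^{K+1}},
\]
where the $c_u$ are integers with $|c_u|\leq H$, and where $H\geq n$ and $A_2\log H\leq K\leq n$. Then $c_{\pm1}=n+1$, and $c_u=0$ for $|u|\geq2$. Consequently $p(M)\equiv(1+x^2)^{n+1}$ modulo $x^{K+1}$.
\end{proposition}

\begin{proof}
We may assume that $K\geq8$. The odd components of $\mathrm{ch}(TM\otimes\C)$ vanish, so $c_u=c_{-u}$. Put $d_1=c_1-n-1$, and $d_u=c_u$ for $u=2,3,4$. The Chern character of $TM\otimes\C$ determines $\hat A(M)$ degree by degree, so
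\[
\psi:=\hat A(M)\,\alpha(x)^{-n-1}\equiv\prod_{u=1}^4\alpha(ux)^{d_u}\pmod{x^{K+1}}.
\]

Write $\psi$ as a polynomial of degree at most $n$ in $y=e^x-1$. We claim that its coefficients are integers. By \eqref{eqn:index} with $V=(L-1)^k$, the coefficient of $x^n$ in $\psi\,y^k\big(e^{x/2}\alpha(x)\big)^{n+1}$ is an integer. By the Riemann--Roch theorem on $\CP^n$, the coefficient of $x^n$ in $y^j\big(e^{x/2}\alpha(x)\big)^{n+1}$ is $\binom nj$. Taking $k=n,n-1,\ldots,0$ in turn proves the claim.

Since $\psi$ has constant term $1$ and $d/dx=(1+y)\,d/dy$, the logarithmic derivative of $\psi$ is congruent modulo $y^K$ to an element of $\Z[y]$. To this order it equals
\begin{equation}\label{eqn:logder}
\sum_{u=1}^4d_u\Big(\frac1x-\frac u2-\frac{u}{e^{ux}-1}\Big)
=-\sum_{k=2,4,\ldots}B_k\Big(\sum_ud_uu^k\Big)\frac{x^{k-1}}{k!},
\end{equation}
where the $B_k$ are the Bernoulli numbers. The derivatives at $x=0$ of an element of $\Z[y]$ are integers. Hence $(B_k/k)\sum_ud_uu^k\in\Z$ for even $k$ with $2\leq k\leq K$. Take $k=p-1$, where $p$ is a prime with $5\leq p\leq K+1$. By the von Staudt--Clausen theorem, $p$ divides the denominator of $B_k$, and therefore $p$ divides $\sum_ud_u$. The product of these primes grows exponentially in $K$, while $\sum_ud_u=O(H)$. So $\sum_ud_u=0$ if $A_2$ is large.

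The rational function $f(L)=\sum_uud_u/(L^u-1)$ is therefore regular at $L=1$. We can write $f=f_1/f_2$, where
\[
f_2=(L+1)(L^2+1)(L^2+L+1)
\]
and where $f_1\in\Z[L]$ has degree at most $4$ and coefficients $O(H)$. By \eqref{eqn:logder}, the first $K$ Taylor coefficients of $2f$ at $L=1$ are integers. Thus $2f_1$ lies in the ideal of $\Z[L]$ generated by $f_2$ and $(L-1)^K$.

If $\zeta$ is a root of $f_2$, it follows that $(\zeta-1)^K$ divides $2f_1(\zeta)$ in $\Z[\zeta]$. The nonzero elements of this ring have modulus at least $1$, and $|\zeta-1|\geq\sqrt2$. Since $f_1(\zeta)=O(H)$, we get $f_1(\zeta)=0$ if $A_2$ is large. So $f_1$ has five roots, and $f=0$. The residues of $f$ at roots of unity of orders $4$, $3$, $2$ and $1$ now give $d_4=d_3=d_2=d_1=0$ in succession.
\end{proof}

\section{Linear factors of the index polynomial}

In the proof of Theorem~\ref{thm:gaps}, the preceding results will only determine the first $O(\log n)$ Pontryagin classes. To reach the others, we show that the polynomial
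\[
\chi(k)=\big\langle e^{((n+1)/2+k)x}\hat A(M),[M]\big\rangle
\]
is divisible by $(k+1)(k+2)\cdots(k+n)$. This way of proving \eqref{eqn:standard} is Hattori's \cite{Hattori}. The use of theta functions to obtain the vanishing is due to Dessai \cite{Dessai} (see also \cite{DW}), and it rests on Liu's modularity argument \cite{Liu}. We give the proof of the version that we need.

The ring $H^*_{S^1}(M;\Z)$ is free over $H^*(BS^1;\Z)=\Z[s]$ with basis $1,X,\ldots,X^n$, where $X$ is the equivariant first Chern class of $L$. Suppose that $p_1(M)=(n+1)x^2$. The equivariant first Pontryagin class is then $(n+1)X^2+\beta Xs+\gamma s^2$, with $\beta,\gamma\in\Z$. Restricting it to the fixed points shows that
\begin{equation}\label{eqn:P}
P(a)=(n+1)a^2+\beta a+\gamma\qquad\text{satisfies}\qquad P(a_i)=\sum_jw_{ij}^2 .
\end{equation}

\begin{proposition}\label{prop:theta}
If $p_1(M)=(n+1)x^2$, and if $P(a)>(n+1)/4$ for all real $a$, then $p(M)=(1+x^2)^{n+1}$.
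\end{proposition}

\begin{proof}
The equivariant class $w_2$ is $(n+1)X$ plus a multiple of $s$. Hence the parity of $\sum_jw_{ij}-(n+1)a_i$ does not depend on $i$. By \eqref{eqn:P} and Remark~\ref{rem:parity}, $\beta$ is even. Choose integers $b_0,\ldots,b_n$, any two of which differ by at most $1$, with sum $-\beta/2$. The minimum of $\sum_j(a-b_j)^2$ over real $a$ is at most $(n+1)/4$. So
\[
\kappa=P(a)-\sum_j(a-b_j)^2
\]
is a positive constant.

For $\tau$ in the upper half plane and $q=e^{2\pi i\tau}$, let
\[
\theta(z,\tau)=(e^{\pi iz}-e^{-\pi iz})\prod_{m\geq1}\frac{(1-q^me^{2\pi iz})(1-q^me^{-2\pi iz})}{(1-q^m)^2}.
\]
The zeros of $\theta$ are the points of $\Z+\Z\tau$. It satisfies $\theta(z+1,\tau)=-\theta(z,\tau)$ and $\theta(z+\tau,\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z,\tau)$. If $\sigma\in\mathrm{SL}_2(\Z)$ has bottom row $(c,d)$, then
\[
\theta\Big(\frac z{c\tau+d},\sigma\tau\Big)=(c\tau+d)^{-1}e^{\pi icz^2/(c\tau+d)}\,\theta(z,\tau).
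\]
For $y=(y_0,\ldots,y_n)\in\C^{n+1}$ with $\sum_jy_j=0$, put
\[
G(z,y,\tau)=\sum_{l=0}^n\varepsilon_l\,\frac{\prod_{j=0}^n\theta\big((a_l-b_j)z+y_j,\tau\big)}{\prod_{j=1}^n\theta(w_{lj}z,\tau)} .
\]

We first show that $G$ is entire in $z$. Set $t=e^{2\pi iz}$ and expand $G$ in powers of $q$. Up to the factor $t^{-\sum b_j/2}$, each coefficient is a linear combination of sums \eqref{eqn:index}, with $V$ built from $L^{\pm1}$, $t^{\pm1}$ and symmetric powers of $TM\otimes\C$. So each coefficient is entire. For any $q_0<1$, the function $G\cdot\prod_{l,j}\sin(\pi w_{lj}z)$ is holomorphic in $(z,q)$ when $|q|<q_0$ and $z$ lies in a thin enough strip around the real axis. All its Taylor coefficients in $q$ are divisible by the product of sines. Hence $G$ has no pole at real $z$, for any $y$ and $\tau$.

Next, the quantity
\[
\sum_j\big((a_l-b_j)z+y_j\big)^2-\sum_j(w_{lj}z)^2=-\kappa z^2-2z\sum_jb_jy_j+\sum_jy_j^2
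\]
does not depend on $l$. So $G\big(z/(c\tau+d),\,y/(c\tau+d),\,\sigma\tau\big)$ is the product of $G(z,y,\tau)$ and an entire function of $z$ without zeros. Every possible pole of $G$ has the form $z=r(c\tau+d)$, with $r\in\Q$ and $c,d$ coprime integers. The corresponding transformation moves it to the real point $r$. Therefore $G$ is entire.

The periodicity of $\theta$ gives
\[
G(z+2)=G(z),\qquad G(z+2\tau)=e^{4\pi i\kappa(z+\tau)+4\pi i\sum b_jy_j}\,G(z).
\]
If $G$ were not identically zero in $z$, the argument principle would give it $-4\kappa<0$ zeros in a parallelogram spanned by $2$ and $2\tau$. So $G=0$.

Take the coefficient of $q^0$ in $G$ and evaluate it at $z=0$. With $\eta_j=e^{-2\pi iy_j}$, this gives
\[
\sum_{k=0}^{n+1}(-1)^ke_k(\eta_0,\ldots,\eta_n)\,\chi(-k)=0,
\]
where $e_k$ is the $k$th elementary symmetric function. The only constraint on the $\eta_j$ is $e_{n+1}=1$, so $e_1,\ldots,e_n$ can be chosen freely. Hence $\chi(-1)=\cdots=\chi(-n)=0$. As $\chi$ has leading term $k^n/n!$, we get $\chi(k)=\binom{k+n}{n}$, just as for $\CP^n$. The polynomial $\chi$ determines $\hat A(M)$, so $\hat A(M)=\alpha(x)^{n+1}$.
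\end{proof}

\section{Weights without large gaps}

\begin{definition}
Let $g=\max_i(a_{i+1}-a_i)$, and let
\[
\rho=\min_i\Big(\prod_jw_{ij}\Big)^{1/n}=\min_i\Big(\prod_{j\neq i}|a_i-a_j|\Big)^{1/n}.
\]
The two expressions for $\rho$ agree by Lemma~\ref{lemma:petrie}.
\end{definition}

\begin{theorem}\label{thm:gaps}
There is an absolute constant $C_0$ such that $p(M)=(1+x^2)^{n+1}$ whenever
\[
g\leq\frac{R}{C_0\log^2n}\qquad\text{and}\qquad g\leq\rho .
\]
\end{theorem}

\begin{proof}
Let $K=\lceil A\log n\rceil$, where $A$ is a large absolute constant, and take $C_0$ so large that $2K^2g\leq R$. Since $R\leq ng$, we have $K\leq n$.

For $k\leq K$, consider the polynomial $f_k(a)=\lambda\big((au+v)^k\big)$, and let $S$ be the maximum of $|f_k|$ on $[0,R]$. Every point of this interval is within $g/2$ of some $a_i$. By \eqref{eqn:moments} and Theorem~\ref{thm:markov},
\[
S\leq2nR^k+\frac{k^2g}{R}\,S\leq2nR^k+\frac S2 ,
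\]
so $S\leq4nR^k$. The coefficient of $a^k$ in $f_k$ is $\lambda(u^k)=\langle\Theta_0,u^k\rangle$. Using Theorem~\ref{thm:markov} again, we get
\[
|\langle\Theta_0,u^k\rangle|\leq4n\cdot4^k\qquad(0\leq k\leq K).
\]
Note that $R$ has disappeared from the estimate.

Lemma~\ref{lemma:polya}, with $C=4$, now gives $\Theta_0\equiv\sum_{|u|\leq4}c_uL^u$ modulo $(L-1)^{K+1}$. Solving for the $c_u$ from the moments with $k\leq8$ shows that $c_u=O(n)$. By Proposition~\ref{prop:four}, $p_1(M)=(n+1)x^2$.

It remains to check the second hypothesis of Proposition~\ref{prop:theta}. Write the polynomial \eqref{eqn:P} as $P(a)=(n+1)(a-b)^2+P(b)$. If $b$ were outside $[0,R]$, then $|P(0)-P(R)|$ would exceed $(n+1)R^2$. This is impossible, because both values lie in $[0,nR^2]$. So some $a_i$ is within $g/2$ of $b$. By the inequality of arithmetic and geometric means, $P(a_i)\geq n\rho^2\geq ng^2$. Therefore
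\[
P(b)\geq ng^2-\frac{(n+1)g^2}{4}=\frac{(3n-1)g^2}{4}>\frac{n+1}{4}.\qedhere
\]
\end{proof}

We can and do assume that $C_0\log^22\geq2e$.

\begin{corollary}
If the ratio of the largest gap to the smallest gap is at most $n/(C_0\log^2n)$, then $p(M)=(1+x^2)^{n+1}$.
\end{corollary}

\begin{proof}
Let $\delta$ be the smallest gap. Then $R\geq n\delta$. Also $\rho^n\geq\min_i\delta^n\,i!\,(n-i)!\geq\delta^nn!/2^n$, so $\rho\geq n\delta/(2e)$. Both hypotheses of the theorem follow.
\end{proof}

\begin{corollary}\label{cor:most}
Among the integer vectors $0=a_0<\cdots<a_n=R$, the proportion that satisfy the hypotheses of Theorem~\ref{thm:gaps} tends to $1$ as $n\to\infty$, uniformly in $R\geq n$.
\end{corollary}

\begin{proof}
Choose $\{a_1,\ldots,a_{n-1}\}\subseteq\{1,\ldots,R-1\}$ uniformly at random. The $n$ gaps all have the same distribution. A given gap exceeds a positive integer $r$ with probability at most $e^{-(n-1)r/R}$, and it is at most $r$ with probability at most $nr/R$. So with probability tending to $1$, all the gaps lie between $R/n^3$ and $2R/\sqrt n$.

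Cut $[0,R]$ into $200$ equal intervals. The number of points in each has mean $n/200+O(1)$ and variance at most $n$. So with probability tending to $1$, no $a_i$ has more than $n/10$ of the other points within distance $R/200$. In that case, for large $n$,
\[
\rho\geq(R/n^3)^{1/10}(R/200)^{9/10}\geq\frac{R}{200\,n^{3/10}} .
\]
Both hypotheses then follow from $g\leq2R/\sqrt n$.
\end{proof}

\section{Small weights}

Without a hypothesis on the gaps, interpolation gives a growth rate of order $R/n$ in place of $4$. To make up for this, we use all the $\Theta_m$ and not only $\Theta_0$. Until the proof of Theorem~\ref{thm:small}, we assume that $n$ is large and that
\[
1\leq\Lambda:=R/n\leq n^{1/5}.
\]
We put $C=\lceil4e\Lambda\rceil$, $U_0=\lfloor6C/5\rfloor$ and $J=\lfloor n/\log^2n\rfloor$.

\subsection{An exact formula for the tangent characters}

\begin{lemma}\label{lemma:bounds}
For $k+m\leq n$, we have $|\langle\Theta_m,u^k\rangle|\leq2n(CR)^mC^k$.
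\end{lemma}

\begin{proof}
Let $1\leq r\leq n$ and $s=\lfloor n/r\rfloor\geq n/(2r)$. We interpolate the polynomial $f_r(a)=\lambda\big((au+v)^r\big)$ at the nodes $a_0,a_s,\ldots,a_{rs}$. Since $|a_{is}-a_{js}|\geq s|i-j|$,
\[
\sum_{i=0}^r\ \prod_{j\neq i}\frac1{|a_{is}-a_{js}|}\leq\frac{2^r}{s^r\,r!}\leq\Big(\frac{4e}{n}\Big)^r .
\]
The coefficient of $a^{r-l}$ in $\prod_{j\neq i}(a-a_{js})$ is at most $\binom rlR^l$ in absolute value, and its coefficient in $f_r$ is $\binom rl\lambda(u^{r-l}v^l)$. Lagrange's formula and \eqref{eqn:moments} therefore give
\[
|\lambda(u^{r-l}v^l)|\leq2nC^rR^l .
\]
This also holds for $r=0$. The absolute values of the coefficients of $\binom vm$ add up to $1$, so the lemma follows from the first formula in \eqref{eqn:moments}.
\end{proof}

\begin{proposition}\label{prop:exact}
There are unique $F_u\in\Q(t)$, for $|u|\leq U_0$, such that
\begin{equation}\label{eqn:exact}
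T_i(t)=\sum_{|u|\leq U_0}F_u(t)\,t^{ua_i}\qquad(0\leq i\leq n).
\end{equation}
They are regular at $t=1$, their values there are integers, and $\Theta_0\equiv\sum_uF_u(1)L^u$ modulo $(L-1)^{n+1}$.
\end{proposition}

\begin{proof}
For $m<J$, apply Lemma~\ref{lemma:polya} to $\Theta_m$, with $K=n-m$ and $H=2n(CR)^m$. This is allowed by Lemma~\ref{lemma:bounds}, because $C+\log H=O(n/\log n)$. We obtain
\[
\Theta_m\equiv\sum_{|u|\leq U_0}c_{um}L^u\pmod{(L-1)^{n-m+1}},\qquad c_{um}\in\Z .
\]
With $S_u(t)=\sum_{m<J}c_{um}(t-1)^m$, equation \eqref{eqn:expansion} becomes
\begin{equation}\label{eqn:approx}
T_i(t)\equiv\sum_{|u|\leq U_0}S_u(t)\,t^{ua_i}\pmod{(t-1)^J}.
\end{equation}

Form the matrix whose $i$th row consists of the $t^{ua_i}$ for $|u|\leq U_0$, followed by $T_i(t)$. By \eqref{eqn:approx}, each of its minors of size $2U_0+2$ vanishes at $t=1$ to order at least $J$. Such a minor is a Laurent polynomial with exponents $O(U_0^2R)$, and its coefficients are integers of absolute value at most $2n(2U_0+2)!$. If it were nonzero, Theorem~\ref{thm:BEK} would bound its order of vanishing by
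\[
O\Big(\sqrt{U_0^3R\log n}\Big)=O\big(\Lambda^2\sqrt{n\log n}\big)=O\big(n^{9/10}\sqrt{\log n}\big),
\]
which is less than $J$. So all these minors vanish. The first $2U_0+1$ columns are independent over $\Q(t)$, by Vandermonde's formula. This proves the existence and uniqueness of the $F_u$.

We can solve for $F_u-S_u$ by Lagrange interpolation at $2U_0+1$ of the nodes $t^{a_i}$. The denominators vanish to order $2U_0$ at $t=1$. By \eqref{eqn:approx}, $F_u-S_u$ vanishes there to order at least $J-2U_0>0$. Hence $F_u(1)=c_{u0}$.
\end{proof}

\subsection{Excluding high powers of the Hopf bundle}

A high power of $t^{a_i}$ in \eqref{eqn:exact} produces large tangent weights, and these have to divide differences of the $a_j$. This forces the $a_j$ to spread out geometrically, and there is not enough room in $[0,R]$ for that.

\begin{proposition}\label{prop:slopes}
We have $F_u=0$ for $|u|\geq5$.
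\end{proposition}

\begin{proof}
By uniqueness, $F_{-u}(t)=F_u(1/t)$. Let $U$ be the largest index with $F_U\neq0$, and suppose that $U\geq5$. For a rational function, $\deg$ will denote the leading exponent of its expansion at $t=\infty$, with $\deg0=-\infty$.

We start by counting the poles of $F_U$ in $\C\setminus\{0\}$. Lagrange interpolation at $2U+1$ of the nodes $t^{a_i}$ shows that every pole has order at most $2U$. It also shows that there is no pole at $\zeta$ if the numbers $\zeta^{a_i}$ take more than $2U$ values. So a pole is a root of unity whose order $d$ satisfies $n+1\leq2U(R/d+1)$, and hence $d\leq4U\Lambda$. There are therefore at most $32U^3\Lambda^2$ poles, counted with multiplicity. Now $\deg F_U+\deg F_{-U}$ is the number of zeros of $F_U$ in $\C\setminus\{0\}$ minus the number of poles. So there is a real number $c$ such that, for all real $a$,
\begin{equation}\label{eqn:vee}
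\max\big(Ua+\deg F_U,\ -Ua+\deg F_{-U}\big)\geq U|a-c|-16U^3\Lambda^2 .
\end{equation}

Next we remove the terms that a linear action would contribute. Let $r_l$ be the coefficient of $t^{a_l}$ in the expansion of $F_{-1}$ at $\infty$ if $a_l>c$, and in its expansion at $0$ if $a_l\leq c$. Put
\[
\Xi_{-1}=F_{-1}-\sum_lr_lt^{a_l},\qquad\Xi_1(t)=\Xi_{-1}(1/t),\qquad\Xi_u=F_u\quad(u\neq\pm1).
\]
By construction,
\begin{equation}\label{eqn:removed}
\deg\Xi_{-1}\neq a_l\ \text{ if }a_l>c,\qquad-\deg\Xi_1\neq a_l\ \text{ if }a_l\leq c .
\end{equation}
Consider the Laurent polynomials
\[
\xi_i(t)=\sum_u\Xi_u(t)\,t^{ua_i}=T_i(t)-\sum_lr_l\big(t^{a_l-a_i}+t^{a_i-a_l}\big).
\]
By Lemma~\ref{lemma:petrie}, every nonzero exponent that occurs in $\xi_i$ divides a nonzero difference $a_j-a_i$.

The function $\varphi(a)=\max_u(ua+\deg\Xi_u)$ is convex and piecewise linear, with at most $2U$ corners. Call an index $i$ \emph{regular} if $a_i$ is not a corner. In that case a single $u$ attains the maximum, so $\deg\xi_i=\varphi(a_i)$. Put $\delta_i=|a_i-c|$, and call $i$ \emph{far} if $\delta_i>n/4$. The $a_i$ are distinct integers, so at least $n/2$ indices are far. Since $U^2\Lambda^2=O(n^{4/5})$, inequality \eqref{eqn:vee} gives
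\[
\varphi(a_i)\geq\tfrac45U\delta_i\geq4\delta_i\qquad\text{for every far }i .
\]
So for each regular far index $i$ we can choose an index $j$ and an integer $m\neq0$ with
\begin{equation}\label{eqn:parent}
a_j=a_i+m\,\varphi(a_i).
\end{equation}
We call $i$ a \emph{child of $j$ of type $m$}. Then $\delta_j\geq(4|m|-1)\delta_i\geq3|m|\,\delta_i$. This makes the set of far indices into a forest whose roots are the irregular ones, so there are at most $2U$ trees. Since $2U<n/2$, some far index $i$ is regular. For it we have $4\delta_i\leq\varphi(a_i)\leq R$, and hence $\delta_j\leq2R$ for all $j$.

We claim that an index $j$ has at most two children of any given type $m$. The function $a+m\varphi(a)$ is convex or concave. If it took the value $a_j$ at three children, it would be constant near the middle one, $a_i$ say. The slope $u$ of $\varphi$ at $a_i$ would then satisfy $mu=-1$. If $m=1$ and $u=-1$, then \eqref{eqn:parent} gives $a_j=\deg\Xi_{-1}$. Moreover $a_j>a_i$ and $\delta_j>\delta_i$, so $a_j>c$. If $m=-1$ and $u=1$, we find in the same way that $a_j=-\deg\Xi_1$ and $a_j<c$. Both cases contradict \eqref{eqn:removed}, and this proves the claim.

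Finally, let $Z_j=(4\delta_j/n)^2$. We show by induction from the leaves that the subtree rooted at $j$ has at most $Z_j$ vertices. This is clear for a leaf, since $Z_j>1$. If $j$ has a child, then $Z_j>9$, and the number of vertices is at most
\[
1+\sum_{m\neq0}\frac{2Z_j}{9m^2}\leq\Big(\frac19+\frac{2\pi^2}{27}\Big)Z_j<Z_j .
\]
Summing over the roots gives $n/2\leq2U(8\Lambda)^2=O(n^{3/5})$, which is false for large $n$.
\end{proof}

\begin{theorem}\label{thm:small}
There is an absolute constant $n_0$ such that, for $n\geq n_0$, we have $p(M)=(1+x^2)^{n+1}$ whenever $R\leq n^{6/5}$. In particular, this holds if all the tangent weights are at most $n^{1.09}$, and so if all the finite isotropy groups have order at most $n^{1.09}$.
\end{theorem}

\begin{proof}
Suppose that $R\leq n^{6/5}$. By Propositions~\ref{prop:exact} and~\ref{prop:slopes}, we have $\Theta_0\equiv\sum_{|u|\leq4}c_uL^u$ modulo $(L-1)^{n+1}$, with $c_u\in\Z$. Lemma~\ref{lemma:bounds}, for $m=0$ and $k\leq8$, gives $c_u=O(nC^8)=O(n^3)$. So Proposition~\ref{prop:four} applies with $K=n$, and it proves the first statement.

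Now let $N$ be the largest tangent weight. For $0<j<n$ we have $a_j(R-a_j)\geq(R/2)\min(j,n-j)$. Multiply the identities of Lemma~\ref{lemma:petrie}(a) at $p_0$ and at $p_n$. Since $R\geq n$, we get
\[
N^{2n}\geq R^2\Big(\frac R2\Big)^{n-1}\frac{(n-1)!}{2^{n-1}}\geq\Big(\frac R4\Big)^nn!\geq\Big(\frac{Rn}{4e}\Big)^n .
\]
Thus $R\leq4eN^2/n$. This is at most $n^{6/5}$ when $N\leq n^{1.09}$ and $n$ is large.
\end{proof}

\subsection{Further observations}\label{subsec:further}

Together, the two theorems show that in a counterexample to Petrie's conjecture with isolated fixed points and $n\geq n_0$, the Hopf weights must be both large and unevenly distributed:
\[
R>n^{6/5}\qquad\text{and}\qquad g>\min\Big(\rho,\ \frac{R}{C_0\log^2n}\Big).
\]
We have not excluded such actions. Nor have we treated small dimensions, or fixed components of positive dimension.

\begin{remark}
The proof of Theorem~\ref{thm:gaps} works because the constant $4$ in Chebyshev's inequality is smaller than $6$, the least integer with two distinct prime factors. The integrality argument of Proposition~\ref{prop:four} fails as soon as $L^6$ is allowed, since
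\[
\frac{\alpha(2x)\,\alpha(3x)}{\alpha(x)\,\alpha(6x)}=e^x-1+e^{-x}.
\]
When the $a_i$ form a few tight clusters, interpolation no longer keeps the growth rate below $6$. Some equivariant information, such as that of Proposition~\ref{prop:exact}, is then needed for this method to go further.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, The index of elliptic operators III, \emph{Ann. of Math.} 87 (1968).

\bibitem{AT} M.~F. Atiyah and J.~A. Todd, On complex Stiefel manifolds, \emph{Proc. Cambridge Philos. Soc.} 56 (1960).

\bibitem{BEK} P.~Borwein, T.~Erd\'elyi and G.~K\'os, Littlewood-type problems on $[0,1]$, \emph{Proc. London Math. Soc.} 79 (1999).

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{Dejter} I.~J. Dejter, Smooth $S^1$-manifolds in the homotopy type of $\CP^3$, \emph{Michigan Math. J.} 23 (1976).

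\bibitem{Dessai} A.~Dessai, Homotopy complex projective spaces with $\mathrm{Pin}(2)$-action, \emph{Topology Appl.} 122 (2002).

\bibitem{DW} A.~Dessai and B.~Wilking, Torus actions on homotopy complex projective spaces, \emph{Math. Z.} 247 (2004).

\bibitem{Hattori} A.~Hattori, $\mathrm{Spin}^c$-structures and $S^1$-actions, \emph{Invent. Math.} 48 (1978).

\bibitem{James} D.~M. James, Smooth $S^1$ actions on homotopy $\CP^4$'s, \emph{Michigan Math. J.} 32 (1985).

\bibitem{Liu} K.~Liu, On modular invariance and rigidity theorems, \emph{J. Differential Geom.} 41 (1995).

\bibitem{Masuda} M.~Masuda, On smooth $S^1$-actions on cohomology complex projective spaces. The case where the fixed point set consists of four connected components, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981).

\bibitem{Petrie1} T.~Petrie, Smooth $S^1$ actions on homotopy complex projective spaces and related topics, \emph{Bull. Amer. Math. Soc.} 78 (1972).

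\bibitem{Petrie2} T.~Petrie, Torus actions on homotopy complex projective spaces, \emph{Invent. Math.} 20 (1973).

\bibitem{Polya} G.~P\'olya, \"Uber ganzwertige ganze Funktionen, \emph{Rend. Circ. Mat. Palermo} 40 (1915).

\bibitem{Rivlin} T.~J. Rivlin, \emph{Chebyshev Polynomials}, second edition, Wiley, 1990.

\bibitem{TW} E.~Tsukada and R.~Washiyama, Smooth $S^1$-actions on cohomology complex projective spaces with three components of the fixed point set, \emph{Hiroshima Math. J.} 9 (1979).

\bibitem{Wang} K.~Wang, Differentiable circle group actions on homotopy complex projective spaces, \emph{Math. Ann.} 214 (1975).

\bibitem{Yoshida} T.~Yoshida, On smooth semifree $S^1$ actions on cohomology complex projective spaces, \emph{Publ. Res. Inst. Math. Sci.} 11 (1976).

\end{thebibliography}

\end{document}
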